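\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sref}[1]{\S\ref{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{\textsc{A short proof of the diffusion approximation\\ for a multilocus model with assortative mating}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etheridge and Lemaire showed that, in a Moran model with $n$ diallelic loci, weak assortative mating, rare mutation and strong recombination, linkage disequilibrium disappears as the population grows and the allelic frequencies converge to a diffusion. We give a short proof of their theorem in full, including the assertion that the limiting operator generates a semigroup. The semigroup comes from a geometric series of polynomials, linkage disequilibrium is controlled by one weighted sum of squares, and the drift is found by differentiating the mean assortment parameter. No theorem on degenerate elliptic operators or on processes with two time scales is used. The argument also gives an explicit rate for the decay of linkage disequilibrium.
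\end{abstract}

\noindent\textbf{AMS Subject Classification}: 60J20, 60J70, 60F17, 92D25.
\medskip

\noindent\textbf{Key words}: Moran model, assortative mating, recombination, linkage disequilibrium, diffusion approximation, Feller semigroup.

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of \cite{EL}, their Theorem~4.1. It concerns a population of $N$ haploid individuals, each described by its alleles at $n$ diallelic loci. At every step one individual chooses a mate, with a bias of order $1/N$ that depends on both genotypes, and is replaced by their offspring. Mutations have probability of order $1/N$, whereas recombination has probability of order one. According to the theorem, the loci become nearly independent within the population after a number of steps large compared with $N$, and on the scale of $N^2$ steps the allelic frequencies follow a diffusion on $[0,1]^n$.

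A limit of this kind was obtained for two loci by \cite{EN89}. For $n$ loci, Etheridge and Lemaire rely on two substantial results. A theorem of \cite{CC} on degenerate elliptic operators provides the semigroup, and a theorem of \cite{EN80} on Markov chains with two time scales provides the convergence. To apply the latter they expand the drift of every genotypic frequency, invert a change of coordinates and analyse a nonlinear system of differential equations. Further combinatorial identities then put the drift into its final form.

Other approaches to the separation of time scales are available. \cite{Katz} treats semimartingales that a large drift forces onto a manifold. \cite{AP} give a short martingale argument for such problems. It controls the fast variable in a time-averaged sense rather than at prescribed times, and leaves tightness, the equilibria of the fast dynamics and uniqueness of the limit to be dealt with in each model. For a related diffusion model in which the number of loci grows, \cite{CLS} bound linkage disequilibrium using the eigenvalues of the linearised recombination operator. As for the semigroup, there are analytic constructions for operators of this type in \cite{Ethier} and \cite{EM}, and constructions by duality in \cite{Shiga} and, for polynomial drifts on a simplex, \cite{Hummel}.

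Our proof needs none of these results. It rests on three observations, which we now describe together with their antecedents.
\begin{enumerate}
\item Give the monomial $x^\alpha$ the weight $2^{|\alpha|}$. For the resulting $\ell^1$ norm on polynomials and for large $\lambda$, the limiting operator $\mc G$ is such that $\lambda-\mc G$ is diagonally dominant. A geometric series then shows that its range is dense. Behind this lies the familiar fact that, in ancestral processes with selection, coalescence has quadratic rate and branching only linear rate (\citealt{KN}; \citealt{CHS}). No dual process has to be constructed, however.
\item Recombination reduces the disequilibrium of a set of loci, up to an error involving only its proper subsets. This triangular structure goes back to \cite{Geiringer}, and we use it in the coordinates of \cite{EL}. We add a standard device from stability theory: a sum of squares with geometric weights is a Lyapunov function. This works directly for the Markov chain, so that no differential equation appears.
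\item The effect of assortment on an allelic frequency is a covariance, as in \cite{Price}. At linkage equilibrium this covariance is given by a partial derivative of the mean assortment parameter, as in the formula of \cite{Wright} for selection. The required expression for the drift follows from the chain rule.
\end{enumerate}

The note is organised as follows. We recall the model in \Sref{sec:model} and state the theorem in \Sref{sec:thm}. The proof occupies \Sref{sec:proof}, which begins with the textbook results that it uses.

\section{The discrete model}\label{sec:model}

This section sets out the model and the assumptions of \cite{EL}. The only change is one of notation: genotypes are written as sets.

\subsection{Description of a reproduction event}

Let $[n]=\{1,\ldots,n\}$ be the set of loci and call the alleles $0$ and $1$. We identify a genotype with the set $a\subset[n]$ of loci at which it carries allele $0$, and we put $a_i=\un_{\{i\in a\}}$. The set of genotypes is denoted by $\mc A$, and the empirical distribution of the $N$ genotypes after $k$ steps by $Z^{(N)}_k$. From the state $z$, a step is made as follows.

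\paragraph{Assortative mating:} the genotype $A$ of the first parent has law $z$, and the genotype $B$ of the second satisfies
\begin{equation}\label{mate}
\PP_z[B=b\mid A=a]=\frac{z(b)\big(1+s^{(N)}_{a,b}\big)}{\sum_{b'\in\mc A}z(b')\big(1+s^{(N)}_{a,b'}\big)}.
\end{equation}

\paragraph{Recombination:} a random set of loci $R$, with law $\PP[R=I]=r_I$, is drawn independently of $(A,B)$. The recombined genotype is $\tilde A=(A\cap R)\cup(B\setminus R)$.

\paragraph{Mutation:} independently at each locus of $\tilde A$, an allele $\epsilon\in\{0,1\}$ is changed to $1-\epsilon$ with probability $\mu^{(N)}_\epsilon$. Call the result $A'$.

\medskip
The offspring takes the place of the first parent, so the new state is $z+(\delta_{A'}-\delta_A)/N$.

\subsection{Assumptions on the parameters}

\noindent\textbf{Assumption H1:} \emph{$r_I=r_{[n]\setminus I}$ for all $I\subset[n]$.}
\smallskip

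\noindent\textbf{Assumption H2:} \emph{$\mu^{(N)}_\epsilon=\mu_\epsilon/N$ and $s^{(N)}_{a,b}=s_{a,b}/N$, for fixed $\mu_0,\mu_1\geq0$ and $s_{a,b}\in\R$.}
\smallskip

\noindent\textbf{Assumption H3:} \emph{the law of $R$ does not depend on $N$, and $\PP[i\in R,\ j\notin R]>0$ whenever $i\neq j$.}
\smallskip

\noindent\textbf{Assumption H4:} \emph{$s_{a,b}=s_{b,a}$, and $s_{a,b}$ is a function of the pair $(a\setminus b,\,b\setminus a)$.}
\medskip

We always take $N$ large enough for the above probabilities to be well defined. By H1, each locus belongs to $R$ with probability $1/2$. By H3,
\[
\rho:=\min_{i\neq j}\PP[R\text{ contains exactly one of }i\text{ and }j]>0,
\]
with the convention that $\rho=1$ if $n=1$.

\section{Convergence to a diffusion}\label{sec:thm}

\subsection{Allelic frequencies and linkage disequilibria}

For a probability distribution $z$ on $\mc A$ and a set of loci $L$, define
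\[
p_L=\sum_{a\supset L}z(a),\qquad x_i=p_{\{i\}},\qquad y_L=\prod_{i\in L}x_i-p_L .
\]
Thus $x=(x_1,\ldots,x_n)$ lists the frequencies of allele $0$, and $y=(y_L)_{L\subset[n]}$ measures linkage disequilibrium. Note that $p_\emptyset=1$, that $|y_L|\leq1$, and that $y_L=0$ if $|L|\leq1$. We write $X^{(N)}_k$ and $Y^{(N)}_k$ for the values of $x$ and $y$ at $z=Z^{(N)}_k$.

\subsection{Statement of the theorem}

Two genotypes $a$ and $b$ differ on the set $a\triangle b$. The mean assortment parameters are the averages
\[
m_L=2^{-n}\sum_{(a,b):\ a\triangle b=L}s_{a,b},\qquad L\subset[n].
\]
For $x\in[0,1]^n$, put $h_i=2x_i(1-x_i)$. We consider the operator
\begin{equation}\label{G}
\mc G=\frac12\sum_{i=1}^n x_i(1-x_i)\,\partial_i^2+\sum_{i=1}^n\beta_i(x)\,\partial_i,\qquad \mc D(\mc G)=C^2([0,1]^n),
\end{equation}
with drift
\begin{equation}\label{beta}
\beta_i(x)=\mu_1(1-x_i)-\mu_0x_i+(1/2-x_i)\,x_i(1-x_i)\,P_i(x).
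\end{equation}

\begin{thm}[\citealt{EL}, Theorem 4.1]\label{main}
Suppose that H1--H4 hold.
\begin{itemize}
\item[(a)] Let each $P_i$ be any polynomial in the variables $x_k(1-x_k)$, $k\neq i$. Then $\mc G$ is closable in $C([0,1]^n)$, and its closure generates a strongly continuous contraction semigroup.
\item[(b)] Suppose that $X^{(N)}_0$ has a limit in distribution. Then $(X^{(N)}_{\lfloor N^2t\rfloor})_{t\geq0}$ converges in distribution, in the Skorohod space $D_{[0,1]^n}([0,\infty))$, to the diffusion with that initial law and with generator $\mc G$, where
\begin{equation}\label{P}
P_i(x)=\sum_{L\subset[n]\setminus\{i\}}\big(m_{L\cup\{i\}}-m_L\big)\prod_{k\in L}h_k\prod_{k\notin L\cup\{i\}}(1-h_k).
\end{equation}
\item[(c)] Whenever $t_N\to+\infty$, the vector $Y^{(N)}_{\lfloor Nt_N\rfloor}$ tends to $0$ in distribution.
\end{itemize}
\end{thm}

\begin{rem}
The proof gives a little more. Assertion (a) holds for every polynomial drift that does not point out of the cube (Lemma~\ref{lem:gen}). Assertion (c) holds in $L^2$, with a rate that is uniform in the initial state (Lemma~\ref{lem:ld}). Assumption H4 serves only to obtain the form \eqref{beta}--\eqref{P} of the drift (Remark~\ref{rem:H4}).
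\end{rem}

\section{Proof of the convergence theorem}\label{sec:proof}

We shall use the Hille--Yosida theorem and the accompanying uniqueness statement for martingale problems, in the following form.

\begin{thm}[\citealt{EK}, Chapter 4, Theorems 2.2 and 4.1]\label{HY}
Let $E$ be a compact metric space and $\mc G$ a densely defined linear operator on $C(E)$. Suppose that
\begin{itemize}
\item[(i)] $\mc Gf(x)\leq0$ whenever $f\in\mc D(\mc G)$ attains its maximum at $x$;
\item[(ii)] the range of $\lambda-\mc G$ is dense in $C(E)$ for some $\lambda>0$.
\end{itemize}
Then $\mc G$ is closable and its closure generates a strongly continuous semigroup of positive contractions. Moreover, let $\xi$ be a continuous $E$-valued process such that $f(\xi_t)-\int_0^t\mc Gf(\xi_v)\,dv$ is a martingale for every $f\in\mc D(\mc G)$. Then $\xi$ is a Markov process with this semigroup, and its law is determined by that of $\xi_0$.
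\end{thm}

Two other standard facts are needed for tightness. By the inequality of \citet[Theorem~3.2]{Burk}, a sum of $\ell$ martingale differences, each bounded by $\eta$, has fourth moment at most a universal constant times $\ell^2\eta^4$. By Kolmogorov's criterion \citep[Chapter~XIII, Theorem~1.8]{RY}, a sequence of continuous $[0,1]^n$-valued processes $\xi^N$ is tight for locally uniform convergence if, for each $T$, there is a constant $c_T$ with
\begin{equation}\label{kolm}
\EE|\xi^N_t-\xi^N_u|^4\leq c_T|t-u|^2\qquad\text{for all $N$ and all }u,t\leq T.
\end{equation}

\subsection{The limiting generator}

The drift \eqref{beta} equals $\mu_1$ when $x_i=0$ and $-\mu_0$ when $x_i=1$. Assertion (a) is therefore a consequence of Theorem~\ref{HY} and the following lemma.

\begin{lem}\label{lem:gen}
Let $\beta_1,\ldots,\beta_n$ be polynomials such that $\beta_i\geq0$ on the face $\{x_i=0\}$ of $[0,1]^n$ and $\beta_i\leq0$ on the face $\{x_i=1\}$. Then the operator \eqref{G} satisfies (i) and (ii).
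\end{lem}

\begin{proof}
Let $f$ attain its maximum at $x$. If $0<x_i<1$, then $\partial_if(x)=0$ and $\partial_i^2f(x)\leq0$. If $x_i\in\{0,1\}$, then $x_i(1-x_i)=0$ and $\beta_i(x)\partial_if(x)\leq0$. This proves (i).

For (ii), equip the polynomials with the norm
\[
\Big\|\sum_\alpha c_\alpha x^\alpha\Big\|=\sum_\alpha|c_\alpha|\,2^{|\alpha|},\qquad\text{where }|\alpha|=\alpha_1+\cdots+\alpha_n.
\]
It satisfies $\|fg\|\leq\|f\|\,\|g\|$ and dominates the supremum norm on $[0,1]^n$. On monomials we have $\mc Gx^\alpha=-q(\alpha)x^\alpha+Qx^\alpha$, where
\[
q(\alpha)=\sum_i\binom{\alpha_i}{2},\qquad Qx^\alpha=\sum_{i:\ \alpha_i\geq1}\left(\binom{\alpha_i}{2}+\alpha_i\beta_i(x)\right)\frac{x^\alpha}{x_i}.
\]
Let $\kappa=\max_i\|\beta_i\|$. Since $q$ grows quadratically, there is $\lambda>0$ such that $2\kappa|\alpha|\leq\lambda+q(\alpha)$ for all $\alpha$. Division by $x_i$ halves the norm of a monomial, so
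\begin{equation}\label{dominant}
\|Qx^\alpha\|\leq\tfrac12\big(q(\alpha)+\kappa|\alpha|\big)\|x^\alpha\|\leq\tfrac34\big(\lambda+q(\alpha)\big)\|x^\alpha\|.
\end{equation}
Put $Jx^\alpha=x^\alpha/(\lambda+q(\alpha))$, and extend $J$ and $Q$ linearly to all polynomials. Then $(\lambda-\mc G)J=\mathrm{Id}-QJ$, and \eqref{dominant} gives $\|QJf\|\leq\frac34\|f\|$. Hence, for every polynomial $f$,
\[
(\lambda-\mc G)\sum_{k=0}^{\ell-1}J(QJ)^kf=f-(QJ)^\ell f\longrightarrow f
\]
uniformly on $[0,1]^n$ as $\ell\to\infty$. Polynomials are dense in $C([0,1]^n)$, so (ii) holds.
\end{proof}

\subsection{Moments of one step}

For a function $F$ of the state, let $\Delta F$ denote its increment in one step from $z$. All error terms below are uniform in $z$, and $|y|$ is the Euclidean norm of $y$. Each $p_L$ changes by at most $1/N$ in a step, so $\Delta x_i$ and $\Delta y_L$ are $O(N^{-1})$. Set
\begin{equation}\label{D}
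D_i(z)=\mu_1(1-x_i)-\mu_0x_i+\frac12\sum_{a,b\in\mc A}z(a)z(b)\,s_{a,b}\,(b_i-x_i).
\end{equation}

\begin{lem}\label{lem:step}
For $i,j\in[n]$ and $L\subset[n]$,
\begin{align}
N^2\,\EE_z[\Delta x_i]&=D_i(z)+O(N^{-1}),\label{m1}\\
N^2\,\EE_z[\Delta x_i\,\Delta x_j]&=x_i(1-x_i)\un_{\{i=j\}}+O(|y|+N^{-1}),\label{m2}\\
N\,\EE_z[\Delta y_L]&=\sum_{I\subset[n]}r_I\big(p_L-p_{L\cap I}\,p_{L\setminus I}\big)+O(N^{-1}).\label{m3}
\end{align}
\end{lem}

\begin{proof}
Call a step \emph{neutral} if $A$ and $B$ are independent with law $z$ and there is no mutation. By H2, the law of $(A,B,R,A')$ is within $O(N^{-1})$ of the neutral one in total variation. We have
\begin{equation}\label{dx}
N\Delta x_i=(A'_i-\tilde A_i)+\un_{\{i\notin R\}}(B_i-A_i).
\end{equation}
Since $\EE_z[\tilde A_i]=x_i+O(N^{-1})$, the first term has mean $N^{-1}(\mu_1(1-x_i)-\mu_0x_i)+O(N^{-2})$. The second has mean $\frac12\EE_z[B_i-x_i]$. The denominator in \eqref{mate} is $1+O(N^{-1})$ and $\sum_bz(b)(b_i-x_i)=0$, so
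\[
\EE_z[B_i-x_i\mid A=a]=N^{-1}\sum_bz(b)\,s_{a,b}\,(b_i-x_i)+O(N^{-2}).
\]
Averaging over $a$ gives \eqref{m1}.

For a neutral step, \eqref{dx} shows that the mean of $N^2\Delta x_i\Delta x_j$ is
\[
2\,\PP[i\notin R,\ j\notin R]\,\big(p_{\{i,j\}}-x_ix_j\big).
\]
This equals $x_i(1-x_i)$ if $i=j$, and is at most $|y_{\{i,j\}}|$ in absolute value otherwise. This proves \eqref{m2}.

Finally, $\EE_z[\Delta\prod_{i\in L}x_i]=O(N^{-2})$ by Taylor's formula and \eqref{m1}, while $N\Delta p_L=\un_{\{L\subset A'\}}-\un_{\{L\subset A\}}$. In a neutral step with $R=I$, the event $L\subset A'$ means that $L\cap I\subset A$ and $L\setminus I\subset B$, and has probability $p_{L\cap I}\,p_{L\setminus I}$. This proves \eqref{m3}.
\end{proof}

\subsection{Decay of linkage disequilibrium}

Assertion (c) follows on taking $k=\lfloor Nt_N\rfloor$ in the next lemma.

\begin{lem}\label{lem:ld}
There is a constant $c$, independent of $N$, $k$ and the initial distribution, such that
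\[
\EE\big|Y^{(N)}_k\big|^2\leq c\,\big(e^{-\rho k/(2N)}+N^{-1}\big).
\]
\end{lem}

\begin{proof}
Let $|L|\geq2$, and say that $I$ \emph{splits} $L$ if $L\cap I$ and $L\setminus I$ are both nonempty. Only such sets $I$ contribute to the sum in \eqref{m3}, and their total probability lies between $\rho$ and $1$. For each of them,
\[
p_L-p_{L\cap I}\,p_{L\setminus I}=w-y_L,\qquad\text{where }w=\prod_{i\in L}x_i-p_{L\cap I}\,p_{L\setminus I}.
\]
The inequality $|uv-u'v'|\leq|u-u'|+|v-v'|$ for numbers in $[0,1]$ gives $|w|\leq|y_{L\cap I}|+|y_{L\setminus I}|$, and hence $w^2\leq2\sum_{K\subsetneq L}y_K^2$. Now $\Delta(y_L^2)=2y_L\Delta y_L+O(N^{-2})$ and $2y_L(w-y_L)\leq w^2-y_L^2$, so \eqref{m3} yields
\begin{equation}\label{square}
N\,\EE_z[\Delta(y_L^2)]\leq-\rho\,y_L^2+2\sum_{K\subsetneq L}y_K^2+O(N^{-1}).
\end{equation}
This also holds, trivially, when $|L|\leq1$.

Define $\theta\in(0,1)$ by $(1+\theta)^n=1+\rho/4$, and put
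\[
V(z)=\sum_{L\subset[n]}\theta^{|L|}y_L^2 .
\]
For each $K$ we have $\sum_{L\supsetneq K}\theta^{|L|}=\theta^{|K|}\big((1+\theta)^{n-|K|}-1\big)\leq\theta^{|K|}\rho/4$. Multiplying \eqref{square} by $\theta^{|L|}$ and summing over $L$, we find a constant $c'$ such that
\[
\EE_z\big[V(Z^{(N)}_1)\big]\leq\Big(1-\frac{\rho}{2N}\Big)V(z)+\frac{c'}{N^2}.
\]
By iteration, $\EE[V(Z^{(N)}_k)]\leq e^{-\rho k/(2N)}\,\EE[V(Z^{(N)}_0)]+2c'/(\rho N)$. Since $\theta^n|y|^2\leq V\leq2$, the lemma follows.
\end{proof}

\subsection{An expression for the drift}

Let $\pi_x(a)=\prod_{i\in a}x_i\prod_{i\notin a}(1-x_i)$ be the product distribution with allelic frequencies $x$. From now on $\beta_i$ is given by \eqref{beta} and \eqref{P}.

\begin{lem}\label{lem:drift}
For $i\in[n]$, we have $D_i(z)=D_i(\pi_x)+O(|y|)$ and $D_i(\pi_x)=\beta_i(x)$.
\end{lem}

\begin{proof}
The linear map $\nu\mapsto(\sum_{a\supset L}\nu(a))_{L\subset[n]}$ on $\R^{\mc A}$ is triangular with unit diagonal, hence invertible, and it sends $\pi_x-z$ to $y$. Thus $z-\pi_x=O(|y|)$. As $D_i$ is a polynomial in $z$, the first claim follows.

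For the second, we may assume by continuity that $x\in(0,1)^n$. Let $A$ and $B$ be independent with law $\pi_x$, and put $S(x)=\EE[s_{A,B}]$. The identity $x_i(1-x_i)\,\partial_i\pi_x(a)=(a_i-x_i)\pi_x(a)$ and the symmetry of $s$ give
\[
x_i(1-x_i)\,\partial_iS(x)=\EE\big[s_{A,B}(A_i+B_i-2x_i)\big]=2\,\EE\big[s_{A,B}(B_i-x_i)\big].
\]
At $z=\pi_x$, the last term of \eqref{D} is therefore $\frac14x_i(1-x_i)\,\partial_iS(x)$.

It remains to compute $S$. The loci belong to $A\triangle B$ independently, locus $k$ with probability $h_k$. Given that $A\triangle B=L$, the set $A\setminus B$ is a uniformly distributed subset of $L$, and $B\setminus A$ is its complement in $L$. By H4, $\EE[s_{A,B}\mid A\triangle B=L]$ is then independent of $x$, and the choice $x=(1/2,\ldots,1/2)$ shows that it equals $m_L$. Hence
\[
S(x)=\sum_{L\subset[n]}m_L\prod_{k\in L}h_k\prod_{k\notin L}(1-h_k).
\]
The derivative of the right-hand side with respect to $h_i$ is \eqref{P}. So $\partial_iS=(2-4x_i)P_i$, which proves the second claim.
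\end{proof}

\subsection{Convergence of the allelic frequencies}

We now prove assertion (b), omitting the superscript $(N)$ from $X$, $Y$ and $Z$. Let $\xi^N$ be the continuous process that equals $X_k$ at time $k/N^2$ and is linear between these times. Since $|\xi^N_t-X_{\lfloor N^2t\rfloor}|\leq\sqrt n/N$, it is enough to show that $\xi^N$ converges in distribution to the diffusion, for the topology of locally uniform convergence.

\paragraph{Tightness.}
By \eqref{m1}, each increment of a coordinate of $X$ is the sum of a term $O(N^{-2})$ and a martingale difference bounded by $2/N$. Burkholder's inequality gives
\[
\EE|X_{k+\ell}-X_k|^4=O\big((\ell/N^2)^4+(\ell/N^2)^2\big),
\]
which is \eqref{kolm} for times in $N^{-2}\NN$. Between two consecutive such times we have $|\xi^N_t-\xi^N_u|\leq\sqrt n\,N|t-u|\leq\sqrt{n|t-u|}$. The triangle inequality then gives \eqref{kolm} for all times, so $(\xi^N)$ is tight.

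\paragraph{Identification of the limit.}
Fix $f\in C^2([0,1]^n)$. By Taylor's formula, \eqref{m1}, \eqref{m2} and Lemma~\ref{lem:drift},
\[
N^2\,\EE_z[\Delta f(x)]=\mc Gf(x)+O(|y|)+o(1),
\]
uniformly in $z$. By Lemma~\ref{lem:ld} and the Cauchy--Schwarz inequality, for each fixed $t$,
\[
N^{-2}\sum_{k\leq N^2t}\EE|Y_k|\leq\sqrt c\,N^{-2}\sum_{k\leq N^2t}\big(e^{-\rho k/(4N)}+N^{-1/2}\big)=O(N^{-1/2}).
\]
Consider the martingale $M_\ell=f(X_\ell)-\sum_{k<\ell}\EE[f(X_{k+1})-f(X_k)\mid Z_k]$. The last two displays and the uniform continuity of $f$ and $\mc Gf$ show that
\[
f(\xi^N_t)-\int_0^t\mc Gf(\xi^N_v)\,dv-M_{\lceil N^2t\rceil}\longrightarrow0\quad\text{in }L^1.
\]
Let $u<t$, and let $\Phi$ be a bounded continuous function of a path restricted to $[0,u]$. As $\Phi(\xi^N)$ is determined by $Z_0,\ldots,Z_{\lceil N^2u\rceil}$, the martingale property gives
\[
\EE\Big[\Phi(\xi^N)\Big(f(\xi^N_t)-f(\xi^N_u)-\int_u^t\mc Gf(\xi^N_v)\,dv\Big)\Big]\longrightarrow0.
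\]
The quantity inside the expectation is a bounded continuous function of the path. Therefore, for every limit point $\xi$ of $(\xi^N)$, the process $f(\xi_t)-\int_0^t\mc Gf(\xi_v)\,dv$ is a martingale. By Lemma~\ref{lem:gen} and Theorem~\ref{HY}, $\xi$ is the diffusion with generator $\mc G$ started from the limiting law of $X_0$. All limit points thus have the same law, and the proof of Theorem~\ref{main} is complete.\qed

\begin{rem}\label{rem:H4}
Assumption H4 was used only for the second claim of Lemma~\ref{lem:drift}. For an arbitrary family $(s_{a,b})$, symmetric or not, one can define $\beta_i(x)$ to be $D_i(\pi_x)$. This is a polynomial, and the last term of \eqref{D} vanishes when $x_i\in\{0,1\}$, so Lemma~\ref{lem:gen} applies. With this drift in \eqref{G}, all three conclusions of Theorem~\ref{main} hold under H1--H3 alone.
\end{rem}

\end{document}
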